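# Waves on vortices: rings without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Surface waves can orbit a draining vortex on unstable circular rays, the analogues of black hole light rings. We determine what becomes of these orbits when the flow has no symmetry, for arbitrary depth and surface tension. In any non-uniform incompressible irrotational current, trapped rays are unstable as long as the ratio of current speed to group velocity stays below an explicit threshold. The threshold is $3/4$ in shallow water and $\sqrt{2/3}$ for deep gravity waves, and it is sharp. We then consider any number of well separated draining vortices, of arbitrary strengths, in a weak background current. We prove that there is exactly one closed ray for each way of winding around the drains, and that all trapped rays are unstable. One vortex therefore has exactly two rings. With two or more, the number of rings grows exponentially with the period and the ray dynamics is chaotic.

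**Key words:** surface gravity waves, wave scattering, waves in rotating fluids, black hole

## 1. Introduction

A current refracts the waves that cross it, and a strong current can hold them on closed paths. For a draining vortex this effect has a gravitational counterpart. Long waves on such a flow propagate like a scalar field near a rotating black hole (Unruh 1981; Schützhold & Unruh 2002). Their two circular rays play the role of light rings and control the damped resonances of the flow (Dolan, Oliveira & Crispino 2012).

Torres, Coutant, Dolan & Weinfurtner (2018, hereafter TCDW) showed that this pair of rings survives dispersion. They found the radii explicitly in deep water and computed the instability rates numerically. The associated ringing has since been observed (Torres et al. 2020), and the theory has been extended to mode conversion, deep-water superradiance and superfluid vortices (Patrick 2020; Patrick & Weinfurtner 2020; Smaniotto et al. 2025). These studies locate the rings as critical points of a radial Hamiltonian, which requires axisymmetry. So does the topological existence theorem of Cunha & Herdeiro (2020).

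Less is known without this symmetry. Assumpção et al. (2018) found several closed rays numerically for two sinks without dispersion, and Shipley & Dolan (2016) studied the chaotic rays of two static black holes. For general currents, the curvature of a ray is proportional to the vorticity at first order in the current speed (Dysthe 2001). This leaves open whether an irrotational flow focuses or defocuses. For a single non-draining vortex without dispersion, Bonnard, Cots & Wembe (2021) gave numerical evidence that rays never refocus.

The purpose of this paper is to count the rings and establish their instability without symmetry and with the full dispersion relation. In section 3 we derive an exact equation for neighbouring rays in any potential flow, and deduce a sharp speed threshold for stable trapping (Theorem 1). Section 4 collects what we need about a single vortex. In section 5 we find all the closed rays around $N$ well separated vortices (Theorem 2), and in section 6 we discuss resonances.

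Two ideas are borrowed. Proving instability with an increasing quadratic form goes back to Lewowicz (1980) and Wojtkowski (1985). The correspondence between closed orbits and homotopy classes is familiar from negatively curved problems in celestial mechanics (Klein & Knauf 1992; Montgomery 2005). Those arguments rely on minimising a length, which fails for co-rotating rings in deep water, and we get around this by continuation.

## 2. Surface waves on a flow

We use the inviscid model of TCDW: a layer of constant depth $h$ carrying a steady, incompressible, irrotational flow $\mathbf v(\mathbf x)$. Identifying vectors with complex numbers, this means that $w=v_x-iv_y$ is a holomorphic function of $z=x+iy$. Rays of laboratory frequency $\omega$ are the trajectories, on the level $H=\omega$, of

$$H=\mathbf v\cdot\mathbf k+W(k),\qquad W^2=(gk+\gamma k^3)\tanh(hk),\tag{2.1}$$

where $k=|\mathbf k|$ and $\gamma$ is the surface tension divided by the density. The branch of negative intrinsic frequency follows from $(\omega,\mathbf k)\to(-\omega,-\mathbf k)$.

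Dispersion will enter through

$$v_g=W',\qquad \mu=\frac{kW''}{W'},\qquad G=W-\tfrac12kW'.\tag{2.2}$$

We call $W$ *admissible* if it is real-analytic for $k>0$ and

$$W(0^+)=0,\qquad v_g>0,\qquad \mu<1,\qquad G(\infty)=\infty.\tag{2.3}$$

Appendix A shows that (2.1) is admissible for every depth and surface tension. So are its shallow and deep limits, and any convex combination of admissible functions.

The condition $\mu<1$ says that $W$ is concave as a function of $k^2$, which gives $0\le G<W$. Since $G'=v_g(1-\mu)/2>0$, each $\omega>0$ determines a unique wavenumber $k_\star$ by

$$G(k_\star)=\omega.\tag{2.4}$$

## 3. Ray tracing equations

Let $S=\nabla\mathbf v$. This matrix is symmetric and traceless, so $S^2=\sigma^2I$, where $\sigma=|w'|$ is the strain rate. Hamilton's equations are

$$\dot{\mathbf x}=\mathbf V=\mathbf v+v_g\,\mathbf k/k,\qquad \dot{\mathbf k}=-\mathbf P,\qquad \mathbf P=S\mathbf k.\tag{3.1}$$

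We write $M=\nabla_{\mathbf k}\nabla_{\mathbf k}W$. Its eigenvalues are $\mu v_g/k$ along $\mathbf k$ and $v_g/k$ across it. We denote the rotation by $\pi/2$ by $J$, and set $\mathbf a\times\mathbf b=J\mathbf a\cdot\mathbf b$.

### 3.1. Neighbouring rays

A perturbation of a ray at fixed frequency obeys

$$\delta\dot{\mathbf x}=S\,\delta\mathbf x+M\,\delta\mathbf k,\qquad \delta\dot{\mathbf k}=-S\,\delta\mathbf k-S_1\delta\mathbf x,\qquad \mathbf P\cdot\delta\mathbf x+\mathbf V\cdot\delta\mathbf k=0,$$

where $S_1=(\mathbf k\cdot\nabla)S$ is also symmetric and traceless. The difficulty is that $S_1$ contains second derivatives of the flow, which have no definite sign. To remove them, we use the variables

$$X=\mathbf V\times\delta\mathbf x,\qquad Y=\mathbf V\times\delta\mathbf k-\mathbf P\times\delta\mathbf x.\tag{3.2}$$

Both vanish on the trivial perturbation $(\mathbf V,-\mathbf P)$, which is a shift along the ray.

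Along the ray, $\dot{\mathbf V}=S\mathbf V-M\mathbf P$ and $\dot{\mathbf P}=S_1\mathbf V-\sigma^2\mathbf k$. Any $2\times2$ matrix $E$ satisfies $E\mathbf a\times\mathbf b+\mathbf a\times E\mathbf b=(\operatorname{tr}E)\,\mathbf a\times\mathbf b$. Applying this to $S$, $M$ and $S_1$, we find that the two terms in $S_1$ cancel, and

$$\begin{aligned}\dot X&=-M\mathbf P\times\delta\mathbf x+\mathbf V\times M\delta\mathbf k,\\ \dot Y&=2S\mathbf V\times\delta\mathbf k-(\operatorname{tr}M)\,\mathbf P\times\delta\mathbf k+2\sigma^2\,\mathbf k\times\delta\mathbf x.\end{aligned}\tag{3.3}$$

Suppose that $\mathbf V\ne0$. Up to a shift along the ray, the perturbation is then

$$|\mathbf V|^2(\delta\mathbf x,\delta\mathbf k)=X\,(J\mathbf V,J\mathbf P)+Y\,(0,J\mathbf V).$$

Substitution in (3.3) gives

$$\begin{aligned}|\mathbf V|^2\dot X&=\big[(\operatorname{tr}M)\mathbf V\cdot\mathbf P-2\mathbf V\cdot M\mathbf P\big]X+(J\mathbf V\cdot MJ\mathbf V)\,Y,\\ |\mathbf V|^2\dot Y&=\sigma^2\big(4\mathbf V\cdot\mathbf k-k^2\operatorname{tr}M\big)X+\big[2\mathbf V\cdot S\mathbf V-(\operatorname{tr}M)\mathbf V\cdot\mathbf P\big]Y.\end{aligned}$$

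The two square brackets add up to $d|\mathbf V|^2/dt$. The normal displacement $\xi=X/|\mathbf V|$ and the variable $\eta=Y/|\mathbf V|$ therefore satisfy the traceless system

$$\dot\xi=\alpha\xi+\beta\eta,\qquad \dot\eta=\kappa\xi-\alpha\eta.\tag{3.4}$$

Here $\alpha$ is linear in $S$, with coefficients depending smoothly on $(\mathbf v,\mathbf k)$. If $\Delta$ is the angle between $\mathbf V$ and $\mathbf k$, the other coefficients are

$$\beta=\frac{v_g}{k}\big[1-(1-\mu)\sin^2\Delta\big],\qquad \kappa=\frac{\sigma^2L}{|\mathbf V|^2},\tag{3.5}$$

with

$$L=4\,\mathbf v\cdot\mathbf k+(3-\mu)kv_g=4(\omega-G)+(1-\mu)kv_g.\tag{3.6}$$

These equations are exact. The signs of $\beta$ and $L$ depend only on the local values of $\mathbf v$ and $\mathbf k$. The ratio $y=\xi/\eta$ obeys the Riccati equation

$$\dot y=\beta+2\alpha y-\kappa y^2.\tag{3.7}$$

### 3.2. A criterion for instability

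Consider a compact set of rays of one frequency, each defined for all time, with $\mathbf V\neq0$. The set is *hyperbolic* if the solutions of (3.4) split into one direction that decays exponentially and one that grows exponentially, with uniform rates. For a continuous family of traceless $2\times2$ systems over a compact set, this holds if and only if no non-zero solution is bounded for all $t\in\mathbb R$ (Sacker & Sell 1974; for this form see Damanik et al. 2016).

**Lemma 1.** *Let the flow be non-uniform, and let $L>0$ on such a set. Suppose that for some $\nu>0$ each ray carries a bounded, piecewise smooth function $y(t)$, which jumps only downwards and satisfies*

$$\dot y\le\beta-\nu+2\alpha y-\kappa y^2.\tag{3.8}$$

*Then the set is hyperbolic.*

To see this, put $Q=(\xi-y\eta)\eta$. From (3.4),

$$\dot Q=(\beta+2\alpha y-\kappa y^2-\dot y)\,\eta^2+\kappa(\xi-y\eta)^2\ \ge\ \nu\eta^2,\tag{3.9}$$

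and $Q$ does not decrease at the jumps. If $(\xi,\eta)$ is bounded, then so is $Q$, and $\int\eta^2dt$ is finite. Hence $\eta$ and $Q$ tend to zero along sequences $t\to\pm\infty$. As $Q$ is monotonic, it vanishes identically. Then $\eta\equiv0$, and so $\kappa\xi\equiv0$. The zeros of $w'$ are isolated and the ray is moving, so $\kappa\ne0$ at some time. The solution is therefore zero, which proves the lemma.

### 3.3. The threshold for stable trapping

Define the local Froude number and its critical value by

$$\mathrm{Fr}=\frac{|\mathbf v|}{v_g},\qquad F_c(k)=\min\left\{\frac{3-\mu}{4},\ \frac1{\sqrt{1-\mu}}\right\}<1.\tag{3.10}$$

**Theorem 1.** *Let $W$ be admissible.*

*(i) In any non-uniform incompressible irrotational flow, every compact set of complete rays of one frequency on which $\mathrm{Fr}<F_c$ is hyperbolic. In particular, every closed ray with this property is unstable.*

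*(ii) For every $k_0$ and every $F>F_c(k_0)$, there is such a flow in an annulus that carries a linearly stable closed ray, along which $\mathrm{Fr}<F$ and $k$ is arbitrarily close to $k_0$.*

For (i), note that $\mathrm{Fr}<1$ implies $\mathbf V\ne0$ and $|\sin\Delta|\le\mathrm{Fr}$. Equations (3.5) and (3.6) then show that $\beta>0$ and $L>0$ when $\mathrm{Fr}<F_c$. Lemma 1 applies with $y=0$. Part (ii) is proved in appendix B.

| Regime | $\mu$ | $F_c$ |
|---|---|---|
| shallow gravity waves | $0$ | $3/4$ |
| deep gravity waves | $-1/2$ | $\sqrt{2/3}$ |
| deep capillary waves | $1/2$ | $5/8$ |

For all depths and surface tensions $F_c>1/2$, and $1/2$ is the best uniform constant (appendix A). Below the threshold, $d(\xi\eta)/dt=\beta\eta^2+\kappa\xi^2\ge0$. The current thus acts as a diverging lens, and neighbouring rays from a point source never refocus.

## 4. Rays around a vortex

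The threshold is exceeded near the core of a vortex, which must be treated separately. Take

$$\mathbf v=-\frac Dr\mathbf e_r+\frac Cr\mathbf e_\theta,\qquad D>0,\qquad R=\sqrt{C^2+D^2},$$

and $\omega>0$. The angular momentum $m=\mathbf x\times\mathbf k$ is conserved. With $q=\mathbf x\cdot\mathbf k$ we have $r^2k^2=q^2+m^2$, and

$$H=k^2f(q)+W(k),\qquad f(q)=\frac{Cm-Dq}{q^2+m^2}.\tag{4.1}$$

The variables $q$ and $\ln k$ are canonically conjugate, so

$$\dot q=2k^2f+kv_g=2(\omega-G),\qquad \dot k=-k^3f'(q).\tag{4.2}$$

### 4.1. Circular orbits

Let $\pm$ denote the sign of $m\neq0$. The function $f$ is negative exactly for $q>Cm/D$. On this half-line it decreases to a minimum and then increases to zero. The minimum is

$$f(q_m)=-\frac{R\mp C}{2|m|},\qquad q_m=\frac{|m|(R\pm C)}{D}.$$

An equilibrium of (4.2) requires $k=k_\star$, $f=-v_g/2k$ and $f'=0$. There is consequently one for each sign of $m$, given by

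$$|m_\pm|=\frac{(R\mp C)k_\star}{v_g},\qquad q=\frac{Dk_\star}{v_g},\qquad r_\star=\frac{B_\pm}{v_g},\qquad B_\pm^2=2R(R\mp C).\tag{4.3}$$

These are the rings of TCDW. At such a point $f''=2R|m|/(kr)^4$. The linearised equations are $\delta\dot q=-v_g(1-\mu)\delta k$ and $\delta\dot k=-k^3f''\delta q$. Each ring is thus a saddle, with Lyapunov exponent

$$\Lambda_\pm=\sqrt{1-\mu}\;\frac{v_g^2}{B_\pm}.\tag{4.4}$$

### 4.2. Ray scattering

**Lemma 2.** *Suppose that a ray satisfies $r\ge\delta>0$ and $k\le K$ for all $t\in\mathbb R$. Then*

$$k\le k_\star,\qquad r\ge\frac{R-|C|}{v_g(k_\star)}.$$

*It is either a ring, or $k<k_\star$ throughout. In the latter case it is a scattering ray, with $r\to\infty$ at both ends, or a separatrix, joining a ring to infinity.*

On the ray, $f(q)=(\omega-W)/k^2$. The right-hand side has derivative $-2(\omega-G)/k^3$. It decreases to its minimum $-v_g/2k_\star$ at $k_\star$, and then increases while remaining negative.

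Suppose that $k>k_\star$ at some time. If $m\neq0$ and $q\le q_m$, then (4.2) shows that $k$ increases afterwards and $q\to-\infty$. This contradicts $f<0$. Otherwise, follow the ray backwards. Then $k$ increases and $q\to+\infty$, so that $f\to0$. This contradicts $k\le K$. Hence $k\le k_\star$.

If $k=k_\star$ at some time, then $\dot k=\dot q=0$ there and the ray is a ring. If not, $q$ is strictly increasing. At each end, either $|q|\to\infty$ or the ray tends to the equilibrium, and the latter can happen at only one end. A scattering ray passes through all values of $q$, so $m\ne0$ and $\min f>-v_g/2k_\star$, which means $|m|>|m_\pm|$. In all cases $r\ge|m|/k\ge|m_\pm|/k_\star$, and the lemma follows.

On these rays $L>0$ by (3.6). Also $\mathbf V\ne0$, because $\mathbf V\cdot\mathbf k=\omega-G+kv_g/2$.

Rotating a ray about the vortex gives the perturbation $(J\mathbf x,J\mathbf k)$, for which $X=r\dot r$ and $Y=\dot q$. This provides an explicit solution of (3.7),

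$$y_0=\frac{r\dot r}{\dot q}=\frac q{k^2}-\frac{r^2\dot k}{k\dot q}.\tag{4.5}$$

It is finite along scattering rays and separatrices, and has the sign of $\dot r$. On a separatrix, $\dot k/\dot q$ tends to the slope of an eigenvector of the saddle. Thus $y_0\to y_s$ on approaching a ring, and $y_0\to y_u$ backwards in time on leaving it, where

$$y_s=\frac{D-B_\pm/\sqrt{1-\mu}}{k_\star v_g},\qquad y_u=\frac{D+B_\pm/\sqrt{1-\mu}}{k_\star v_g}.\tag{4.6}$$

On the ring, (3.7) therefore reads $\dot y=-\kappa(y-y_s)(y-y_u)$.

In particular, $\beta<0$ when $(1-\mu)D^2>B_\pm^2$. For deep gravity waves this happens on the co-rotating ring as soon as $|C|/D>1/\sqrt8$. Such a ring does not minimise any Fermat functional of the usual kind, since the dispersion curve is not convex there.

## 5. Rays around several vortices

We now consider $N\ge1$ vortices in a background current $w_0$, which may represent walls or an inflow:

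$$w(z)=-\sum_{j=1}^N\frac{D_j+iC_j}{z-z_j}+w_0(z),\qquad D_j>0.\tag{5.1}$$

Write $r_j=|z-z_j|$ and $R_j=(C_j^2+D_j^2)^{1/2}$. In any fixed units, we say that the flow is *$\epsilon$-separated* in a disc of radius $\ell\ge1/\epsilon$ if

- $|z_j|\le\ell/2$, and $|z_i-z_j|\ge1/\epsilon$ for $i\ne j$;
- $w_0$ is holomorphic for $|z|<2\ell$, with $|w_0|\le\epsilon$.

The positions are otherwise arbitrary, and may be collinear.

Fix a core radius $\delta$ and a wavenumber cut-off $K$, subject only to

$$0<\delta<\min_j\frac{R_j-|C_j|}{v_g(k_\star)},\qquad K>k_\star.$$

The *trapped set* $\mathcal T$ consists of the rays of frequency $\omega$ that satisfy $|z|\le\ell$, $r_j\ge\delta$ and $k\le K$ for all time. It is compact, since $H=\omega>0$ bounds $k$ away from zero.

**Theorem 2.** *Fix an admissible $W$, a frequency $\omega>0$, the strengths $(C_j,D_j)$ and the cut-offs $\delta,K$. There is $\epsilon>0$ such that the following hold for every $\epsilon$-separated flow.*

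*(i) The trapped set is hyperbolic.*

*(ii) Each non-trivial free homotopy class of oriented loops in the plane punctured at the drains contains exactly one closed trapped ray. The trivial class contains none.*

*(iii) If $N\ge2$, the number of closed trapped rays grows exponentially with the period, and $\mathcal T$ has positive topological entropy.*

In (ii), a ray traversed several times represents the corresponding multiple class. For $N=1$ there are thus exactly two rings, one in each direction. For $N=2$ there are also rings enclosing both drains, figures of eight, and one ring for every more complicated itinerary.

The proof deforms the problem into that of pure sinks in shallow water. Fix $c>0$ and, for $0\le\lambda\le1$, set

$$W_\lambda=(1-\lambda)W+\lambda ck,\qquad C_j(\lambda)=(1-\lambda)C_j.\tag{5.2}$$

We first decrease $\delta$ and increase $K$ so that they are allowed for every $\lambda$, and so that $K>4\omega/c$. Estimate (5.3) below shows that this does not change $\mathcal T$ at $\lambda=0$. All estimates will be uniform in $\lambda$ and in the positions of the drains.

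### 5.1. Confinement

Where the flow is slow and $k\le K$, the wavenumber is close to $W^{-1}(\omega)<k_\star$, and $\dot{\mathbf V}=O(\sigma)$. We can therefore choose a radius $\rho$ with two properties.

1. For small $\epsilon$, in the region where all $r_j\ge\rho$, we have $k<k_\star$ and $\mathrm{Fr}<F_c$, and $\beta$ has a positive lower bound.
2. For each vortex taken alone, $d^2(r^2/2)/dt^2=|\mathbf V|^2+\mathbf x\cdot\dot{\mathbf V}>0$ for $r\ge\rho$. This is possible because the last term is $O(1/r)$.

At $|z|=\ell$, Cauchy's estimate gives $\ell\sigma=O(\epsilon)$. So $|z|^2$ is strictly convex along rays there, and no trapped ray touches this circle.

Near a drain we use a compactness argument. As $\epsilon\to0$, the flow centred at $z_j$ converges to the single vortex, locally uniformly and with its derivatives. Any sequence of trapped rays, started within a fixed distance of $z_j$, therefore has a subsequence converging on bounded time intervals to one of the rays of Lemma 2. It follows that on $\mathcal T$

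$$k\le k_\star+o(1),\qquad r_j\ge\frac{R_j-|C_j|}{v_g(k_\star)}-o(1).\tag{5.3}$$

For small $\epsilon$, then, $\mathcal T$ lies strictly inside the region that defines it. Moreover $\mathbf V\ne0$ and $L>0$ on $\mathcal T$.

### 5.2. Instability

Define a *passage* as a maximal time interval during which $r_j<2\rho$ for some $j$, and which contains a time with $r_j\le\rho$. A passage may be infinite. Appendix C proves the following.

**Lemma 3.** *For small $\epsilon$ and $\nu$, each passage of a trapped ray carries a solution of*

$$\dot y=\beta-\nu+2\alpha y-\kappa y^2\tag{5.4}$$

*that vanishes at the entry, if there is one, and is positive at the exit, if there is one. These solutions are uniformly bounded.*

The reason is that $y_0$ acts as a lower barrier, which is negative on the way in and positive on the way out.

Use these solutions during the passages, and set $y=0$ between them. There $\beta\ge\nu$ by property 1, so (3.8) holds everywhere. The only jumps are at the exits, and they are downwards. Lemma 1 now proves (i), for every $\lambda$.

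### 5.3. Counting the rings

We use the structural stability of isolated hyperbolic sets (see Fisher & Hasselblatt 2019, chapter 5). Suppose that a hyperbolic set without rest points is the maximal invariant set in some neighbourhood. Then, for every $C^1$-close flow, the maximal invariant set in a small neighbourhood is its image under a homeomorphism close to the identity, which maps oriented orbits to oriented orbits.

By section 5.1, each $\mathcal T_\lambda$ is isolated in this sense, and nearby energy surfaces can be identified around it. A limit of trapped rays is trapped. So for $\lambda'$ near $\lambda$, the whole of $\mathcal T_{\lambda'}$ lies in the given neighbourhood and is the maximal invariant set there.

Covering $[0,1]$ by finitely many such intervals gives an orbit equivalence between $\mathcal T_0$ and $\mathcal T_1$. Each step moves points only slightly, so the homotopy classes of closed rays are preserved. At $\lambda=1$ the trapped rays lie below the threshold of Theorem 1. Appendix D shows that there is then exactly one closed ray in each non-trivial class, and none in the trivial class. This proves (ii).

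The classes are the conjugacy classes of the free group on $N$ generators. For $N\ge2$, the number of primitive classes of word length at most $n$ grows exponentially in $n$. At $\lambda=1$ each closed ray minimises the travel time in its class, so its period is at most a constant times $n$. An orbit equivalence between compact sets without rest points changes periods by a bounded factor. The exponential growth therefore also holds at $\lambda=0$. On a hyperbolic set, the topological entropy is at least this growth rate (Bowen & Walters 1972), which proves (iii).

The other frequency branch adds no trapped rays. If $H=\omega<0$ and $k\le K$, then $|\mathbf v|\ge|\omega|/K$, so the ray stays near one drain. A limit of such rays would have both $q$ bounded and $\dot q\le2\omega$ for all time, which is impossible.

## 6. Characteristic damped resonances

TCDW associate with a ring the eikonal frequencies $\omega_\star-i(n+\frac12)\Lambda$. Equations (2.4), (4.3) and (4.4) put these in closed form at any depth and surface tension:

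$$\omega_{\rm QNM}=W-\frac{kv_g}{2}-i\left(n+\frac12\right)\sqrt{1-\mu}\,\frac{v_g^2}{B_\pm},\qquad |m|=(R\mp C)\frac{k}{v_g}.\tag{6.1}$$

The second relation fixes $k$ uniquely, because $\mu<1$. With $\mu=0$ we recover the shallow-water spectrum of Dolan et al. (2012). With $\mu=-1/2$, the real part is the $|m|^{1/3}$ law of TCDW.

For a closed ray of any shape with $\mathrm{Fr}<F_c$, the growing solution of (3.4) has $\xi\eta>0$. Indeed, $\xi\eta$ increases from zero at $t=-\infty$. Since $\beta\eta^2+\kappa\xi^2\ge2\sqrt{\beta\kappa}\,\xi\eta$, integration over a period gives

$$\Lambda\ge\big\langle\sqrt{\beta\kappa}\,\big\rangle,\tag{6.2}$$

where the brackets denote a time average. Where the current is weak, $\sqrt{\beta\kappa}\simeq\sigma\sqrt{3-\mu}$.

For $N\ge2$, Theorem 2 supplies the hyperbolicity and the list of orbits on which periodic-orbit calculations of resonances rest (Gaspard & Rice 1989). We do not prove here that the full wave equation has the corresponding resonances.

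## 7. Discussion

The rings of a draining vortex do not depend on its symmetry. They are the simplest members of a family indexed by the ways of winding around the drains. For well separated vortices, the structure of this family is the same at every depth, surface tension and circulation. This includes strongly rotating vortices in deep water, such as that studied by TCDW with $C/D\simeq16$.

Theorem 1 contains no small parameter. It shows that a potential flow can trap waves stably only if its speed reaches a definite fraction of the group velocity somewhere along the ray. Beyond that fraction stable rings do occur, so irrotationality alone does not guarantee instability.

Theorem 2 does not provide a numerical value for the required separation, and it does not describe vortices whose rings overlap. Both theorems concern rays on a flat, inviscid surface. Including the depression of the surface near the drains is a natural next step.

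## Appendix A. Properties of the dispersion relation

Put $s=k^2$. Then $W=\sqrt{ab}$, with $a=g+\gamma s$ and

$$b=k\tanh(hk)=\sum_{n\ge0}\frac{2hs}{h^2s+(n+\frac12)^2\pi^2}.$$

The function $b$ is increasing and strictly concave in $s$. This is also true in infinite depth, where $b=\sqrt s$. Hence $v_g>0$ and

$$\frac{W_{ss}}{W}=\frac{b_{ss}}{2b}-\frac14\left(\frac{a_s}{a}-\frac{b_s}{b}\right)^2<0,$$

which is the inequality $\mu<1$.

Next, with $x=2hk$,

$$\chi=\frac{kW'}{W}=\frac12+\frac{\gamma k^2}{g+\gamma k^2}+\frac{x}{2\sinh x}.$$

As $k\to\infty$, $\chi$ tends to $1/2$ or $3/2$. Thus $G=W(1-\chi/2)\to\infty$, which completes (2.3).

Using $x\coth x\le1+x$ and $\sinh x\ge x^2/2$, we obtain $k\chi'\ge-x^2/(2\sinh x)\ge-1$. Since $\chi\ge1/2$, it follows that

$$\mu=\chi-1+k\chi'/\chi\ge-5/2.$$

Both entries in (3.10) therefore exceed $1/2$. In the shallow capillary limit, $W\propto k^2$, so $\mu\to1$ and $F_c\to1/2$.

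## Appendix B. Stable rings above the threshold

We first choose a state $(\mathbf v,\mathbf k)$ with $k=k_0$, $\mathrm{Fr}<\min(F,1)$ and $\beta L<0$.

- If $F_c=(3-\mu)/4$, take $\mathbf v$ opposite to $\mathbf k$, with $\mathrm{Fr}$ slightly above $F_c$. Then $\beta>0>L$.
- Otherwise, take $\mathbf v\perp\mathbf V$, so that $|\sin\Delta|=\mathrm{Fr}$, with $\mathrm{Fr}$ slightly above $F_c$. Then $\beta<0<L$.

Let $\omega$ be the frequency of this state. After a small displacement at fixed $\omega$, we may assume that $G(k)\ne\omega$.

In complex notation, write $\mathbf k=ke^{i\psi}$ and $\mathbf v=(u_1+iu_2)e^{i\psi}$, where $u_1=(\omega-W)/k$. Define

$$Z=\frac{k^2}{\omega-G},\qquad p=\frac{u_2}k.$$

Since $dZ/dk=kL/[2(\omega-G)^2]\ne0$, the variables $(Z,p,\psi)$ are coordinates near the chosen state. For a large integer $n$, put $a=2/\sqrt n$ and prescribe

$$Z=Z_0+a\cos t,\qquad p=p_0-a\sin t,\qquad \dot\psi=-\tfrac12Z\dot p.$$

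In a time $2\pi$, the angle $\psi$ advances by $\pi a^2/2=2\pi/n$. Along this path,

$$\mathbf k\cdot\dot{\mathbf v}+\mathbf V\cdot\dot{\mathbf k}=\dot H=0,\qquad \mathbf k\times\dot{\mathbf v}+\mathbf V\times\dot{\mathbf k}=2(\omega-G)\dot\psi+k^2\dot p=0.$$

Together these say that $\bar{\mathbf k}\dot{\mathbf v}+\bar{\mathbf V}\dot{\mathbf k}=0$. With $A=-(\dot k/k+i\dot\psi)e^{2i\psi}$, we therefore have

$$\dot{\mathbf k}=-A\bar{\mathbf k},\qquad \dot{\mathbf v}=A\bar{\mathbf V}.\tag{B1}$$

Integrate $\dot z=\mathbf V$, choosing the constant so that $z(t+2\pi)=e^{2\pi i/n}z(t)$. The curve closes after a time $2\pi n$. Since $\mathbf V=\mathbf V_0e^{it/n}(1+O(a))$, we have $z=-in\mathbf V_0e^{it/n}(1+O(a))$. So $\arg z$ increases strictly, through a total of $2\pi$, and the curve is simple and analytic.

The function $w(z(t))=\bar{\mathbf v}(t)$ then extends holomorphically to an annulus around the curve. By (B1), $w'=\bar A$ on the curve, which means that $S\mathbf k=A\bar{\mathbf k}$. The path is thus a closed ray of this flow.

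The coefficients of (3.4) are invariant under rotations, so they have period $2\pi$. The quantity $Ae^{-2i\psi}$ is $O(a)$ and has mean $O(a^2)$, and the same follows for $\alpha$. The mean of $\sigma^2=|A|^2$ is of exact order $a^2$.

In the variables $(\xi,\eta/a)$, all coefficients of (3.4) are $O(a)$. The transfer matrix over one period is therefore

$$\mathsf M=I+2\pi\begin{pmatrix}0&a\langle\beta\rangle\\ \langle\kappa\rangle/a&0\end{pmatrix}+O(a^2).$$

Its determinant is one, so

$$2-\operatorname{tr}\mathsf M=\det(\mathsf M-I)=-4\pi^2\langle\beta\rangle\langle\kappa\rangle+O(a^3).$$

For large $n$ this is small and positive, because $\beta L<0$. Hence $|\operatorname{tr}\mathsf M|<2$, all transverse perturbations are bounded, and the ray is linearly stable.

## Appendix C. Passage through a vortex

Suppose that Lemma 3 fails. Then there is a sequence of passages, with $\epsilon_n,\nu_n\to0$, such that the $n$th carries no solution of the required kind bounded by $n$. Passing to a subsequence, we may assume that $j$ is fixed, that $\lambda_n$ converges, and that the durations have a finite or infinite limit. We use the compactness argument of section 5.1 throughout.

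**Finite limit.** The limiting ray enters $r<2\rho$, reaches $r\le\rho$, and leaves. By property 2, both crossings are transversal and it is a scattering ray. So $y_0$ is finite, negative at the entry and positive at the exit.

The solution of (3.7) that vanishes at the entry stays above $y_0$. It cannot diverge to $+\infty$, because $\kappa>0$. It is therefore bounded, and positive at the exit. By continuous dependence the same is true of (5.4) for large $n$, which is a contradiction.

**Infinite limit.** By Lemma 2, the only complete rays of the single vortex that stay in $r\le2\rho$ are its rings. So, given small disjoint neighbourhoods of the two rings, there is a $T$ with the following property for large $n$. Apart from a time $T$ at each end, the passage lies in one of these neighbourhoods. We may assume that it is always the same one.

Choose a small closed interval $I$ centred on $y_u$. Choose the neighbourhood so small that, inside it and for large $n$, the interval $I$ is forward invariant under (5.4) and (3.7), and is contracted at a fixed positive rate. This is possible because $y_u$ is an attracting fixed point on the ring. We now follow the solution through three stages.

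*Entry.* If there is an entry, the rays starting there converge to an incoming separatrix, with $y_0<0$ initially. Let $y$ solve (3.7) on it, starting from zero. The difference $d=y-y_0$ is positive and obeys

$$\dot d=d\,(2\alpha-2\kappa y_0-\kappa d).$$

The coefficients converge, with $2\alpha-2\kappa y_0\to\kappa(y_u-y_s)>0$. Hence $d\to y_u-y_s$, that is, $y\to y_u$. Increasing $T$ if necessary, the solution of (5.4) is uniformly bounded up to a time $T$ after the entry, and then lies in $I$, for all large $n$. If there is no entry, we take a solution lying in $I$ at all early times. One exists because $I$ is compact and forward invariant.

*Middle.* The solution remains in $I$ until a time $T$ before the exit, or for ever if there is no exit.

*Exit.* The rays ending at the exit, placed at $t=0$, converge to an outgoing separatrix. On it $y_0(0)>0$, and $y_0\to y_u$ as $t\to-\infty$. By contraction, all solutions of (3.7) that start in $I$ at $t=-T$ approach $y_0$ as $T\to\infty$, uniformly on bounded time intervals. Fix $T$ so large that they are all finite on $[-T,0]$ and positive at $t=0$. By continuous dependence, the same holds for (5.4) when $n$ is large.

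We have constructed uniformly bounded solutions of the required kind, which is again a contradiction.

## Appendix D. Sinks in shallow water

Let $W=ck$ and $C_j=0$. For one sink, $\mathrm{Fr}=D/cr$ and $r\dot r=-D+cq/k$. At a point where $\dot r=0$, equations (4.2) give

$$r\ddot r=c^2(1-\mathrm{Fr}^2)(1-2\,\mathrm{Fr}^2),\tag{D1}$$

and $\mathrm{Fr}<1$ there if $m\ne0$. On a ray of Lemma 2, the infimum of $r$ is either a minimum or the ring radius $\sqrt2D/c$. In both cases, $r\ge\sqrt2D/c$ along the ray.

Let $\Sigma$ be the disc $|z|\le\ell$ with the discs $r_j<1.4D_j/c$ removed. For small $\epsilon$ it has three properties.

- It contains all trapped rays, by the compactness argument of section 5.1.
- On its boundary $\mathrm{Fr}\le1/1.4+o(1)<3/4$. The same bound holds inside, by the maximum principle for $w$. In particular $k<4\omega/c$, so every closed ray in $\Sigma$ is trapped.
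- Every ray tangent to its boundary curves strictly out of $\Sigma$, by (D1) and section 5.1.

The rays in $\Sigma$ are the geodesics of the travel time, which is a Finsler metric (Gibbons & Warnick 2011). The third property says that the boundary is strictly convex.

The second variation of the travel time on a closed ray is a positive multiple of

$$\oint\left[\frac{(\dot\xi-\alpha\xi)^2}{\beta}+\kappa\xi^2\right]dt.\tag{D2}$$

Indeed, both are quadratic forms in the normal displacement with positive leading coefficient and the same Euler–Lagrange equation, namely (3.4) with $\eta$ eliminated. Here $\beta>0$, and $\kappa>0$ except at isolated points, so (D2) is positive definite. Every closed geodesic, including multiple ones, is therefore an isolated strict local minimum, up to the choice of starting point.

We conclude with Birkhoff's (1917) shortening process. It acts on closed polygons with a fixed number of short geodesic sides, by moving alternate vertices to the midpoints between their neighbours. Convexity keeps the polygons in $\Sigma$ (Bartolo et al. 2011). The process is continuous and preserves the homotopy class. It strictly lowers the sum of the squared side lengths, unless the polygon is a uniformly subdivided closed geodesic or a point.

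The iterates of any polygon thus accumulate on a closed geodesic or on a point, and the latter is impossible in a non-trivial class. This gives existence, and the shortest loop in the class is such a geodesic.

Each closed geodesic, being an isolated strict minimum, attracts a neighbourhood of itself. So does the set of points. The basins of attraction are therefore open and disjoint, and they cover all polygons. Two homotopic loops are joined by a path of polygons, provided enough sides are used, so they lie in the same basin. Each non-trivial class thus contains exactly one closed geodesic, and the trivial class contains none.
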